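\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{tw}{Theorem}[section]
\newtheorem{prop}[tw]{Proposition}
\newtheorem{lem}[tw]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf A short proof of the classification of CIR equations\\
with multivariate L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barski and \L ochowski determined the affine term structure models generated by
\[
\dd R(t)=F(R(t))\dd t+\ip{G(R(t-))}{\dd Z(t)}
\]
for two kinds of L\'evy martingales $Z$: those with independent coordinates and
regularly varying Laplace exponents, and spherical ones. We give short proofs of
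both theorems. The first follows from the compactness of a simplex, the second
from one Lipschitz estimate and Cauchy's functional equation. Their common
starting point is derived from It\^o's formula, without Filipovi\'c's
characterization of affine generators.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider the short rate equation
\begin{equation}\label{sde}
\dd R(t)=F(R(t))\dd t+\ip{G(R(t-))}{\dd Z(t)},\qquad R(0)=x\ge0,
\end{equation}
where $Z$ is a L\'evy martingale in $\R^d$ and the functions
$F:[0,\infty)\to\R$, $G:[0,\infty)\to\R^d$ are continuous. It is said to
{\it generate an affine model} if it has a nonnegative solution for every
$x\ge0$ and there are $C^1$ functions $A,B$, independent of $x$ and vanishing at
zero, for which the discounted bond prices
\begin{equation}\label{price}
\hat P(t,T)=\exp\Big(-\int_0^tR(s)\dd s-A(T-t)-B(T-t)R(t)\Big),\qquad t\in[0,T],
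\end{equation}
are local martingales for all $T>0$.

The basic example is the square root diffusion of Cox, Ingersoll and Ross
\cite{CIR}. Barski and Zabczyk \cite{BZ} treated one-dimensional L\'evy noise and
found that a nonconstant $G$ requires a stable $Z$. For $d>1$ the noise need not
be stable, but Barski and \L ochowski \cite{BL} proved two theorems showing that
its projections $\ip{G(x)}{Z}$ are built from stable processes. For independent
coordinates with regularly varying exponents, each projection is distributed as
a sum of at most $d$ independent stable processes \cite[Theorem 3.1]{BL}. For
spherical noise it is stable, provided that $G(x)$ has a limiting direction at
zero \cite[Theorem 4.1]{BL}. The first theorem reappears in \cite{BLind}, and the
second is extended in \cite{BLdep}. All three papers start from Filipovi\'c's
description \cite{F} of the generators of affine short rates.

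We prove both theorems of \cite{BL}. As there, we let $x\downarrow0$ in the
identity
\begin{equation}\label{key}
J_Z(uG(x))=x\psi(u),\qquad u,x\ge0,
\end{equation}
where $J_Z$ is the Laplace exponent of $Z$. There are three simplifications.
\begin{itemize}
\item For independent coordinates, most of the proof in \cite{BL} is an
induction showing that certain weights converge. Since $\psi$ does not depend
on $x$, one convergent subsequence is enough.
\item For spherical noise, \cite{BL} compares $J_Z$ in nearby directions by
splitting the sphere, and identifies $\psi$ with two incommensurable scalings and
Weyl's equidistribution theorem. We get the comparison by integrating two
pointwise inequalities. The function $\psi/\psi(1)$ is then multiplicative. The
absence of a Wiener part needs no separate argument.
\item We obtain \eqref{key} from the drift condition for \eqref{price}, as was
done for $d=1$ in \cite{BZ}. No theory of affine or branching processes is used.
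\end{itemize}
The proofs of necessity use only basic facts on L\'evy processes and stochastic
calculus. For sufficiency we also quote the classical weak existence theorem for
equations with continuous coefficients.

Section \ref{prelim} fixes the setting and states the reduction to \eqref{key}.
Sections \ref{indep} and \ref{spher} contain the two theorems and their proofs.
The reduction is proved in the Appendix.

\section{Preliminaries}\label{prelim}

\subsection{Setup for the equation}

Let $Q$ be the covariance matrix of the Wiener part of $Z$ and $\nu$ its L\'evy
measure, so that $\int(|y|\wedge|y|^2)\nu(\dd y)<\infty$. Put
\[
H(z):=e^{-z}-1+z=z^2\int_0^1(1-s)e^{-sz}\dd s .
\]
This function is convex and positive off zero. Moreover,
\begin{gather}
H \text{ is increasing and } H(z)/z^2 \text{ is strictly decreasing on }
(0,\infty),\label{H1}\\
H(z)\le e^{L}(|z|\wedge z^2)\quad\text{for } z\ge-L,\ L\ge0.\label{H2}
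\end{gather}
We have $\mathbb E e^{-\ip{p}{Z(t)}}=e^{tJ_Z(p)}$, where
\[
J_Z(p)=\tfrac12\ip{Qp}{p}+\int_{\R^d}H(\ip py)\,\nu(\dd y)\in[0,\infty],
\qquad p\in\R^d .
\]
The function $J_Z$ is convex, lower semicontinuous by Fatou's lemma, and vanishes
at zero. In particular,
\begin{equation}\label{conv}
0\le J_Z(\theta p)\le\theta J_Z(p),\qquad 0<\theta\le1.
\end{equation}

Two conventions are left implicit in \cite{BL}. The first is the continuity of
$F$, which is explicit in \cite{BZ}. It cannot simply be omitted, because changing
the CIR drift at one positive point does not change the solution. The second is
the notion of solution. As \cite{BL} identifies solutions having the same
generator, we work with weak solutions. Our necessity statements therefore cover
strong solutions too. For sufficiency we construct a weak solution and show that
\eqref{price} is a local martingale for every nonnegative solution.

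\subsection{Projections of the noise}

The projection $Z^{G(x)}:=\ip{G(x)}{Z}$ is a real L\'evy martingale with Laplace
exponent $u\mapsto J_Z(uG(x))$. We denote its L\'evy measure on
$\R\setminus\{0\}$ by $\nu_{G(x)}$. The next result takes the place of
\cite[Proposition 2.1]{BL}.

\begin{prop}\label{red}
{\rm(A)} If \eqref{sde} generates an affine model, then
\begin{gather}
F(x)=ax+b\quad\text{with } a\in\R,\ b\ge0,\label{drift}\\
\ip{QG(0)}{G(0)}=0,\qquad\int_{\R^d}|\ip{G(0)}{y}|\,\nu(\dd y)<\infty.\label{fv}
\end{gather}
If in addition $G(0)=0$, then the projections have no negative jumps, and
\eqref{key} holds with a continuous $\psi$ such that $\psi(u)=o(u)$ as
$u\downarrow0$.

{\rm(B)} Let $J_Z(p)>0$ for $p\ne0$. If \eqref{drift} and \eqref{key} hold, and
$\psi$ is the Laplace exponent of a real L\'evy martingale without negative
jumps, then \eqref{sde} generates an affine model.
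\end{prop}

The proof is in the Appendix. Part (B) applies whenever $\psi$ is a positive
linear combination of powers $u^\alpha$ with $\alpha\in(1,2]$. Indeed, $u^2$ is
the exponent of a Wiener process, while
\begin{equation}\label{stable}
\int_0^\infty H(uv)\frac{\dd v}{v^{1+\alpha}}=C_\alpha u^\alpha,\qquad
C_\alpha=\frac{\Gamma(2-\alpha)}{\alpha(\alpha-1)},\quad 1<\alpha<2.
\end{equation}

\section{Noise with independent coordinates}\label{indep}

Let the coordinates $Z_1,\dots,Z_d$ be independent, nonzero and without negative
jumps. Then $Q$ is diagonal, $\nu$ is carried by the positive half-axes, and
\[
J_Z(p)=\sum_{i=1}^dJ_i(p_i),\qquad
J_i(u)=\tfrac12q_{ii}u^2+\int_0^\infty H(uv)\,\nu_i(\dd v).
\]
In particular $J_Z(p)>0$ for $p\ne0$. We assume that each $J_i$ is regularly
varying at zero, that is, for some $\beta_i\in\R$,
\begin{equation}\label{rv}
\lim_{r\downarrow0}\frac{J_i(ur)}{J_i(r)}=u^{\beta_i},\qquad u>0.
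\end{equation}

\subsection{Main result}

\begin{tw}\label{thm1}
Let $Z$ be as above and let $G\not\equiv0$ have nonnegative coordinates. Suppose
that every $Z_i$ has infinite variation, or that $G(0)=0$. Then \eqref{sde}
generates an affine model if and only if \eqref{drift} holds and
\[
J_Z(uG(x))=x\sum_{k=1}^g\eta_ku^{\alpha_k},\qquad u,x\ge0,
\]
for some $1\le g\le d$, positive $\eta_k$ and distinct $\alpha_k\in(1,2]$.
\end{tw}

This is \cite[Theorem 3.1]{BL}. The noiseless case $G\equiv0$, tacitly excluded
there, corresponds to the empty sum.

\subsection{Proof of Theorem \ref{thm1}}

Sufficiency follows from Proposition \ref{red}(B). Assume that \eqref{sde}
generates an affine model. By \eqref{fv}, if $G_i(0)>0$ then $q_{ii}=0$ and
$\int v\,\nu_i(\dd v)<\infty$, so $Z_i$ has finite variation. Hence $G(0)=0$ under
either hypothesis, and Proposition \ref{red}(A) gives \eqref{drift} and
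\eqref{key}.

The weights $w_i(x):=J_i(G_i(x))/x$ are nonnegative and add up to $\psi(1)$.
Choose $x_n\downarrow0$ along which each $w_i(x_n)$ has a limit $w_i$. Since
$G_i(x_n)\to0$, \eqref{rv} gives, for every $u>0$,
\[
\psi(u)=\sum_{i=1}^d\frac{J_i(uG_i(x_n))}{x_n}
=\sum_{i=1}^dw_i(x_n)\big(u^{\beta_i}+o(1)\big)
\longrightarrow\sum_{i=1}^dw_iu^{\beta_i}.
\]
(A term with $G_i(x_n)=0$ is zero on both sides of the second equality.) Some
$w_i$ is positive because $G\not\equiv0$. By \eqref{H1}, $J_i(2r)\le4J_i(r)$, so
$\beta_i\le2$. Since $\psi(u)=o(u)$, we have $\beta_i>1$ whenever $w_i>0$. It
remains to drop the zero terms and collect equal powers. \hfill$\square$

\section{Spherical L\'evy noise}\label{spher}

Now let $Q$ be arbitrary and let
\begin{equation}\label{sph}
\nu(E)=\int_{\Sp}\int_0^\infty\mathbf 1_E(r\xi)\,\gamma(\dd r)\,\lambda(\dd\xi),
\qquad \operatorname{span}(\supp\lambda)=\R^d,
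\end{equation}
where $\lambda$ is a finite measure on the unit sphere and $\gamma$ is a nonzero
measure on $(0,\infty)$. Then $\int(r\wedge r^2)\gamma(\dd r)<\infty$. The
spanning condition says that
\begin{equation}\label{kappa}
\kappa(p):=\int_{\Sp}\ip{p}{\xi}^2\lambda(\dd\xi)>0,\qquad p\ne0.
\end{equation}
Thus, for $p\neq0$, the process $\ip pZ$ has jumps and $J_Z(p)>0$.

\subsection{Main result}

\begin{tw}\label{thm2}
Let $Z$ satisfy \eqref{sph}. Suppose that $\int_0^1r\,\gamma(\dd r)=\infty$ or
$G(0)=0$, and that the limit $e:=\lim_{x\downarrow0}G(x)/|G(x)|$ exists. Then
\eqref{sde} generates an affine model if and only if \eqref{drift} holds and
\begin{equation}\label{power}
J_Z(uG(x))=x\,\eta u^\alpha,\qquad u,x\ge0,
\end{equation}
for some $\eta>0$ and $\alpha\in(1,2)$.
\end{tw}

By \eqref{stable}, condition \eqref{power} means that $\nu_{G(x)}=x\mu$ for the
stable measure $\mu(\dd v)=\eta C_\alpha^{-1}v^{-1-\alpha}\dd v$ on $(0,\infty)$,
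and that the projections have no Wiener part. These are the conclusions of
Theorem 4.1 and Corollary 4.2 of \cite{BL}. The sufficient condition stated there
formally allows an extra term $cxu^2$ in \eqref{power}. Proposition \ref{red}(B)
covers that formulation as well.

\subsection{An auxiliary result}

Let $S_+$ be the closed set of unit vectors $p$ such that $\ip p\xi\ge0$ for all
$\xi\in\supp\lambda$. The following estimate plays the role of
\cite[Proposition 4.9]{BL}.

\begin{lem}\label{lip}
For each $e\in S_+$ there is a constant $C$ such that
\[
\left|\frac{J_Z(tp)}{J_Z(te)}-1\right|\le C|p-e|,\qquad p\in S_+,\quad 0<t\le1.
\]
\end{lem}

\noindent{\bf Proof:} With $j(t):=\int_0^\infty H(tr)\gamma(\dd r)$ we have
\[
J_Z(tp)=\tfrac12t^2\ip{Qp}{p}+\int_{\Sp}j(t\ip p\xi)\,\lambda(\dd\xi),
\qquad p\in S_+.
\]
The function $j$ is increasing and convex, and $j(t)/t^2$ decreases by
\eqref{H1}. Hence, for $s,s'\in[0,1]$,
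\[
j(ts)\ge s^2j(t),\qquad
|j(ts')-j(ts)|\le|s'-s|\,\big(j(2t)-j(t)\big)\le3|s'-s|\,j(t).
\]
Take $s=\ip e\xi$, $s'=\ip p\xi$ and integrate over $\xi$. This gives
\[
J_Z(te)\ge\kappa(e)j(t),\qquad
|J_Z(tp)-J_Z(te)|\le\big(\|Q\|t^2+3\lambda(\Sp)j(t)\big)|p-e|.
\]
Divide the second inequality by the first and use $t^2\le j(t)/j(1)$.
\hfill$\square$

\subsection{Proof of Theorem \ref{thm2}}

Sufficiency follows from Proposition \ref{red}(B). Assume that \eqref{sde}
generates an affine model. The integral in \eqref{fv} equals
$\int|\ip{G(0)}{\xi}|\lambda(\dd\xi)\cdot\int r\,\gamma(\dd r)$, so by
\eqref{kappa} we have $G(0)=0$ under either hypothesis. Proposition \ref{red}(A)
now gives \eqref{drift} and \eqref{key}. The existence of $e$ presupposes that
$G(x)\neq0$ for small $x>0$, so $\psi>0$ on $(0,\infty)$. As the projections have
no negative jumps, the vectors $G(x)/|G(x)|$ and their limit $e$ lie in $S_+$.

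Put $K(t):=J_Z(te)$ and fix $u>0$. By Lemma \ref{lip},
$J_Z(uG(x))/K(u|G(x)|)\to1$ as $x\downarrow0$. Therefore
\[
f(u):=\frac{\psi(u)}{\psi(1)}
=\lim_{x\downarrow0}\frac{J_Z(uG(x))}{J_Z(G(x))}
=\lim_{x\downarrow0}\frac{K(u|G(x)|)}{K(|G(x)|)}
=\lim_{r\downarrow0}\frac{K(ur)}{K(r)}.
\]
The last equality holds because $|G|$ takes all sufficiently small positive
values on every interval $(0,\varepsilon)$. Letting $r\downarrow0$ in
\[
\frac{K(uvr)}{K(r)}=\frac{K(uvr)}{K(vr)}\cdot\frac{K(vr)}{K(r)}
\]
yields $f(uv)=f(u)f(v)$. Since $f$ is positive and continuous, $f(u)=u^\alpha$
for some $\alpha\in\R$. (This is the standard argument from the theory of regular
variation, see \cite[Section 1.4]{BGT}.)

Since $\psi(u)=o(u)$, we have $\alpha>1$. Finally, if $G(x)\ne0$ then $Z^{G(x)}$
has jumps, all of them positive. By \eqref{H1}, $J_Z(uG(x))/u^2$ is then strictly
decreasing in $u$, so $\alpha<2$. \hfill$\square$

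\section{Appendix}

We first recall the usual drift condition. Let
$\dd X=h\,\dd t-\ip{k}{\dd Z}$, where $h,k$ are predictable and locally bounded
and $X(0)$ is constant. Then
\begin{equation}\label{ito}
e^X\text{ is a local martingale}\iff h+J_Z(k)=0\quad
\dd t\otimes\dd\mathbb P\text{-a.e.}
\end{equation}
Indeed, by It\^o's formula $e^{X(t)}$ differs by a local martingale from
\[
\int_0^te^{X}\big(h+\tfrac12\ip{Qk}{k}\big)\dd s
+\sum_{s\le t}e^{X(s-)}H\big(\ip{k(s)}{\Delta Z(s)}\big).
\]
The sum is increasing, and either side of \eqref{ito} makes it locally
integrable. Compensating it leaves $\int_0^te^X(h+J_Z(k))\dd s$, which is a local
martingale only if it vanishes.

Applied to \eqref{price}, criterion \eqref{ito} says that $\hat P(\cdot,T)$ is a
local martingale if and only if
\begin{equation}\label{hjm}
J_Z(B(v)G(x))-B(v)F(x)=(1-B'(v))x-A'(v)
\end{equation}
holds at $(v,x)=(T-t,R(t))$ for almost every $(t,\omega)$ with $t<T$.

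For $d=1$, equation \eqref{hjm} and its use to find $F$ are in \cite{BZ}. The
jump bound \eqref{jump} below appears, with a different proof, in
\cite[Proposition 5.1]{BL}. Step 3 is the positive maximum principle at the
boundary point $0$.

\medskip
\noindent{\bf Proof of Proposition \ref{red}(A):} Write
$\Psi(u,x):=J_Z(uG(x))$.

\smallskip
{\it Step 1: from paths to states.} Call $x\ge0$ {\it good} if \eqref{hjm} holds
for almost every $v>0$ and
\begin{equation}\label{jump}
\ip{G(x)}{y}\ge-x,\qquad y\in\supp\nu.
\end{equation}
The state $R(t)$ is good for almost every $(t,\omega)$. The first requirement
follows from Fubini's theorem, since $T$ is arbitrary. The second follows because
\[
\mathbb E\int_0^\infty\nu\{y:\ R(t)+\ip{G(R(t))}{y}<0\}\,\dd t
\]
is the expected number of jumps of $R$ into $(-\infty,0)$, which is zero. As $R$
is right-continuous and $R(0)$ is arbitrary, good states are dense in
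$[0,\infty)$.

By continuity, \eqref{jump} holds for all $x\ge0$. Then \eqref{H2} and dominated
convergence show that $\Psi$ is finite and continuous on $[0,\infty)^2$, and that
$\Psi(u,x)=o(u)$ as $u\downarrow0$. Being the logarithm of a finite Laplace
transform, $\Psi(\cdot,x)$ is analytic on $(0,\infty)$.

\smallskip
{\it Step 2: $F$ and $\Psi$ are affine in $x$.} Fix a good $x$ and let
$v\downarrow0$ through values satisfying \eqref{hjm}. The term $J_Z(B(v)G(x))$ is
finite for these $v$, so it tends to zero by \eqref{conv}, applied to each sign
of $B(v)$ separately. Thus $(1-B'(0))x=A'(0)$ for all good $x$, and $B'(0)=1$.

Hence $B>0$ on some interval $(0,\varepsilon)$. By continuity, \eqref{hjm} holds
for all $v\in(0,\varepsilon)$ and all $x\ge0$. So $\Psi(u,x)-uF(x)$ is affine in
$x$ for every small $u>0$. Dividing by $u$ and letting $u\downarrow0$ shows that
$F(x)=ax+b$. Consequently
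\begin{equation}\label{aff}
\Psi(u,x)=(1-x)\Psi(u,0)+x\Psi(u,1),\qquad x\ge0,
\end{equation}
for small $u>0$, and by analyticity for all $u>0$.

\smallskip
{\it Step 3: the boundary.} Let $R(0)=0$ and $u>0$. By \eqref{ito},
\[
M(t):=\exp\Big(-uR(t)-\int_0^t\big[\Psi(u,R(s))-uF(R(s))\big]\dd s\Big)
\]
is a local martingale. Suppose that $\Psi(u,0)>ub$. Then $\Psi(u,\cdot)-uF>0$ on
some interval $[0,\delta]$. Stopped at $\tau:=1\wedge\inf\{t:R(t)>\delta\}>0$,
the process $M$ is a bounded martingale with $M(\tau)<1=M(0)$, which is
impossible. Therefore
\[
\frac u2\ip{QG(0)}{G(0)}+\int_{\R^d}\frac{H(u\ip{G(0)}{y})}{u}\,\nu(\dd y)\le b,
\qquad u>0.
\]
In particular $b\ge0$. By \eqref{jump} we have $\ip{G(0)}{y}\ge0$ on $\supp\nu$,
and $H(uz)/u\to z$ as $u\to\infty$ for $z\ge0$. Fatou's lemma gives \eqref{fv}.

\smallskip
{\it Step 4: the case $G(0)=0$.} Now \eqref{aff} is \eqref{key} with
$\psi=\Psi(\cdot,1)$. The variables $Z^{G(x)}(1)$ and $Z^{G(1)}(x)$ thus have the
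same finite Laplace transform on $[0,\infty)$, hence the same law. So
$\nu_{G(x)}=x\nu_{G(1)}$. By \eqref{jump}, $\nu_{G(1)}$ gives no mass to
$(-\infty,-x)$ for any $x>0$. Hence no projection has negative jumps.
\hfill$\square$

\medskip
For part (B) we use the following weak existence theorem, see \cite{JM} and also
\cite[Theorem~4.1]{K}. {\it If $Z$ is a L\'evy process in $\R^d$ and
$F:\R\to\R$, $G:\R\to\R^d$ are continuous and of at most linear growth, then
\eqref{sde} has a real-valued weak solution on $[0,\infty)$ for every initial
value.}

\medskip
\noindent{\bf Proof of Proposition \ref{red}(B):} Taking $x=0$ in \eqref{key}
gives $G(0)=0$. By lower semicontinuity, $J_Z\ge m$ on the unit sphere for some
$m>0$. If $|G(x)|\ge1$, then \eqref{conv} gives
$m|G(x)|\le J_Z(G(x))=x\psi(1)$. So $G$ has at most linear growth. Set $F(x):=b$
and $G(x):=0$ for $x<0$, and let $R$ be a weak solution with $R(0)\ge0$.

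By \eqref{key} and the assumption on $\psi$, the projections have no negative
jumps. That is, $\ip{G(x)}{y}\ge0$ for all $x$ and all $y\in\supp\nu$, so $R$ has
no negative jumps either. Fix $\varepsilon>0$ and let
$\tau:=\inf\{t:R(t)<-\varepsilon\}$. On $\{\tau<\infty\}$ we have
$R(\tau)=-\varepsilon$. From then until $R$ becomes positive, which takes a
positive time, the noise coefficient vanishes and
$R(t)=-\varepsilon+b(t-\tau)\ge-\varepsilon$. This contradicts the definition of
$\tau$. Hence $R\ge0$.

Finally, define $A$ and $B$ by
\[
B'=1+aB-\psi(B),\qquad A'=bB,\qquad A(0)=B(0)=0.
\]
The function $\psi$ is convex and nondecreasing on $[0,\infty)$, hence locally
Lipschitz. The solution $B$ stays nonnegative because $B'=1$ when $B=0$, and it
is global because $B'\le1+aB$. By \eqref{key} and \eqref{drift}, equation
\eqref{hjm} holds for all $v,x\ge0$. Therefore \eqref{price} is a local
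martingale for every nonnegative solution $R$. \hfill$\square$

\end{document}
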